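\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\P{\mathbb P}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\K{\mathcal K}
\def\B{\mathcal B}

\begin{document}
\title[Spectrum of some multiple ergodic averages]
{A short proof of the multifractal formula for some multiple ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Schmeling and Wu showed that the Hausdorff spectrum of the averages
$$
\frac1n\sum_{k=1}^n\varphi(x_k,x_{kq},\dots,x_{kq^{\ell-1}}),
\qquad x\in\{0,\dots,m-1\}^{\N^*},
$$
is the Legendre transform of a pressure function defined by a non-linear
transfer equation. We give a short proof of their theorem for all
$m,q,\ell\ge2$, end points of the spectrum included. The pressure is not
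studied beforehand. Its convexity, its differentiability and the Ruelle type
formula all follow from comparing a lower and an upper bound for the
dimension of a level set. The tools are the contraction principle, the law of
large numbers for i.i.d.\ variables and Billingsley's lemma.
\end{abstract}

\maketitle

\section{Introduction}

Given a dynamical system $(X,T)$ and functions $f_1,\dots,f_d$ on $X$, one
can form the \emph{multiple ergodic averages}
$$
\frac1n\sum_{k=1}^n f_1(T^kx)f_2(T^{2k}x)\cdots f_d(T^{dk}x).
$$
They go back to Furstenberg's proof of Szemer\'edi's theorem \cite{Fur}.
Fan, Liao and Ma \cite{FLM} asked for the dimensions of their level sets.
Kenyon, Peres and Solomyak \cite{KPS} computed the Hausdorff dimension of
the set of binary sequences with $x_kx_{2k}=0$ for all $k$, and Peres and
Solomyak \cite{PS} found the spectrum of the averages of $x_kx_{2k}$. The
general result along geometric progressions is due to Fan, Schmeling and Wu
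\cite{FSW}, who had announced the case of two variables in \cite{FSW0}. Our
purpose is to give a simpler proof of it.

Fix integers $m,q,\ell\ge2$. Let $S=\{0,\dots,m-1\}$, and equip
$\Sigma_m=S^{\N^*}$ with the distance $m^{-\min\{k:\,x_k\ne y_k\}}$. For
$\varphi:S^\ell\to\R$ and $\alpha\in\R$, put
$$
A_n\varphi(x)=\frac1n\sum_{k=1}^n\varphi(x_k,x_{kq},\dots,x_{kq^{\ell-1}}),
$$
$$
E(\alpha)=\{x\in\Sigma_m: A_n\varphi(x)\to\alpha\},\qquad
L_\varphi=\{\alpha: E(\alpha)\ne\emptyset\}.
$$
We write $\sigma$ for the map which erases the first letter of a word. For
$s\in\R$, the \emph{non-linear transfer equation}
\begin{equation}\label{transfer}
\psi_s(a)^q=\sum_{j\in S}e^{s\varphi(a,j)}\psi_s(\sigma a,j)
\qquad(a\in S^{\ell-1})
\end{equation}
has exactly one positive solution (see Lemma \ref{fixed}). Its values on
shorter words are defined recursively by
\begin{equation}\label{short}
\psi_s(b)^q=\sum_{j\in S}\psi_s(b,j),\quad \psi_s(b)>0
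\qquad(b\in S^k,\ 1\le k\le \ell-2).
\end{equation}
The \emph{pressure} and its Legendre transform are
$$
P(s)=(q-1)q^{\ell-2}\log\sum_{j\in S}\psi_s(j),\qquad
P^*(\alpha)=\inf_{s\in\R}\,(P(s)-s\alpha).
$$

\begin{theorem}[{\cite[Theorem 1.1]{FSW}}]\label{main}
The function $P$ is convex and of class $C^1$, with bounded derivative, and
$$
L_\varphi=[P'(-\infty),P'(+\infty)].
$$
For every $\alpha$ in this closed interval,
$$
\dim_H E(\alpha)=\frac{P^*(\alpha)}{q^{\ell-1}\log m}.
$$
\end{theorem}

The finer properties of the pressure play no part in our proof. We recover
them afterwards, with a formula for the end points which contains the
criterion of \cite[Theorem 1.2]{FSW}. For $z=(z_r)_{r\ge0}$ with
$z_r\in S$, let
$$
\Phi(z)=\sum_{r\ge0}c_r\,\varphi(z_r,\dots,z_{r+\ell-1}),
\qquad\text{where}\quad c_r=\frac{q-1}{q^{r+1}}.
$$

\begin{theorem}\label{further}
The pressure is real analytic, and it is strictly convex unless $\varphi$ is
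constant. Moreover $P'(-\infty)=\min\Phi$ and $P'(+\infty)=\max\Phi$. In
particular, $P'(-\infty)=\min\varphi$ if and only if some $z$ satisfies
$\varphi(z_r,\dots,z_{r+\ell-1})=\min\varphi$ for all $r$, and likewise for
the maximum.
\end{theorem}

The proof of Theorem \ref{main} in \cite{FSW} begins with a long study of
the pressure. Analyticity comes from the implicit function theorem, and
convexity from an induction on the second derivatives of the iterates of the
transfer operator. A Ruelle type formula, which identifies $P'(s)$ with an
almost sure limit of $A_n\varphi$, is obtained by differentiating
\eqref{transfer} and \eqref{short} and summing a double series. That proof
also uses a law of large numbers for dependent unbounded variables, and an
entropy series for the dimension of a measure. The extension to linear
cookie-cutters \cite{FLW} takes the same route, and we know of no other
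proof of the general theorem.

We go in the opposite direction. Knowing only that $\psi_s$ is continuous in
$s$, we produce a continuous function $s\mapsto\alpha_s$ such that
\begin{equation}\label{key}
P(s)-s\alpha_s\ \le\ q^{\ell-1}\log m\cdot\dim_HE(\alpha_s)\ \le\
P(t)-t\alpha_s\qquad(s,t\in\R).
\end{equation}
The two outer terms say that the graph of $P$ has at $s$ a supporting line
of slope $\alpha_s$. This gives at once the convexity, the differentiability
and the Ruelle type formula $P'(s)=\alpha_s$. The transfer equation is never
differentiated in the proof of Theorem \ref{main}.

Two devices make \eqref{key} quick to prove. Padding short words with a
blank letter merges \eqref{transfer} and \eqref{short} into the fixed point
equation of one contraction, and reduces the Gibbs property to a change of
index. Sorting the integers by the power of $q$ which divides them reduces
the law of large numbers to bounded i.i.d.\ variables. It then holds on a
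compact finite-dimensional family of measures, and this takes care of the
end points.

Several ingredients are borrowed. Telescopic product measures, the use of
the classical law of large numbers after a truncation, and the telescoping
argument for the upper bound come from \cite{KPS}, where the upper bound is
modelled on McMullen's \cite{McM}. The measures $\P_s$ below, their Gibbs
property, and the idea of taking an accumulation point as $s\to\pm\infty$
come from \cite{FSW}. The contraction argument is the usual one of discounted
dynamic programming \cite{Bla}, where our operator is known as a soft
Bellman operator (see e.g.\ \cite{NNXS}). That a continuous family of
supporting lines forces differentiability is a standard fact of convex
analysis. For the transfer equation with H\"older potentials, see
\cite{Pol}.

Section \ref{sec:lln} introduces the measures and proves the law of large
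numbers. The transfer equation is solved in Section \ref{sec:transfer}, and
the Gibbs property is checked in Section \ref{sec:gibbs}. Theorem \ref{main}
is proved in Section \ref{sec:proof} and Theorem \ref{further} in Section
\ref{sec:pressure}. The last section contains an example and two remarks.
Throughout, $\kappa=q^{\ell-1}$, $\|\cdot\|$ is the supremum norm, and
$[x_1^n]$ is the cylinder of length $n$ containing $x$.

\section{Telescopic product measures and LLN}\label{sec:lln}

In this section we describe the measures used in the proof and establish
their law of large numbers (LLN).

\subsection{States}
Add to $S$ a blank letter $*$. Let $W=(S\cup\{*\})^{\ell-1}$ and
$o=(*,\dots,*)\in W$. For $x\in\Sigma_m$, we agree that $x_t=*$ when $t$ is
not an integer, and we define the \emph{state} at $k\ge1$ by
$$
a_k=a_k(x)=(x_{k/q^{\ell-1}},\dots,x_{k/q})\in W .
$$
Thus
\begin{equation}\label{states}
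a_k=o\ \text{ if } q\nmid k,\qquad\qquad
a_{qk}=(\sigma a_k,x_k)\ \text{ for all } k.
\end{equation}
For $g:W\times S\to\R$ put
$$
M_ng(x)=\frac1n\sum_{k=1}^n g(a_k,x_k).
$$
A function on $W$ is regarded as a function on $W\times S$ which ignores the
second variable. Extend $\varphi$ to $W\times S$ by $\varphi(a,j)=0$
whenever $a$ contains a blank. The state $a_k$ has no blank exactly when
$\kappa\mid k$, so
$nM_n\varphi=\lfloor n/\kappa\rfloor A_{\lfloor n/\kappa\rfloor}\varphi$
for $n\ge\kappa$. Hence
\begin{equation}\label{level}
x\in E(\alpha)\iff M_n\varphi(x)\to\alpha/\kappa .
\end{equation}

\subsection{Telescopic product measures}
Let $\K$ be the compact set of \emph{kernels}, that is, of functions
$p:W\times S\to[0,1]$ with $\sum_jp(a,j)=1$ for all $a$. Given $p\in\K$,
draw $x_1,x_2,\dots$ in turn, choosing $x_k$ with the law $p(a_k,\cdot)$.
This defines a probability $\P_p$ on $\Sigma_m$ with
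\begin{equation}\label{measure}
\P_p([x_1^n])=\prod_{k=1}^np(a_k,x_k).
\end{equation}
If $k=iq^r$ with $q\nmid i$, then $(a_k,x_k)$ is a function of
$(x_i,x_{iq},\dots,x_{iq^r})$, and this function is the same for all $i$.
Grouping the factors of \eqref{measure} according to $i$, we see that the
sequences $(x_{iq^r})_{r\ge0}$, $q\nmid i$, are i.i.d.\ under $\P_p$. So
$\P_p$ is a telescopic product measure in the terminology of \cite{FSW}.
Define
$$
\pi_p(a)=\sum_{r\ge0}c_r\,\P_p(a_{q^r}=a)\qquad(a\in W)
$$
and, with $0\log0=0$,
\begin{align*}
\alpha(p)&=\kappa\sum_{a,j}\pi_p(a)\,p(a,j)\,\varphi(a,j),\\
h(p)&=-\sum_{a,j}\pi_p(a)\,p(a,j)\log p(a,j).
\end{align*}
Each $\pi_p(a)$ is a uniformly convergent series of polynomials in $p$.
Therefore \emph{$\alpha(p)$ and $h(p)$ are continuous on $\K$}.

\subsection{Law of large numbers}

\begin{lemma}\label{lln}
Let $p\in\K$ and $g:W\times S\to\R$. For $\P_p$-a.e.\ $x$,
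$$
M_ng(x)\to\sum_{a,j}\pi_p(a)\,p(a,j)\,g(a,j).
$$
In particular, for $\P_p$-a.e.\ $x$ we have $x\in E(\alpha(p))$ and
$-\frac1n\log\P_p([x_1^n])\to h(p)$.
\end{lemma}

\begin{proof}
The set $D_r=\{iq^r:q\nmid i\}$ has density $c_r$. The variables
$g(a_k,x_k)$, $k\in D_r$, are bounded and i.i.d. By the classical strong
law, their contribution to $M_ng$ tends almost surely to
$$
c_r\sum_{a,j}\P_p(a_{q^r}=a)\,p(a,j)\,g(a,j).
$$
The indices outside $D_0\cup\dots\cup D_{R-1}$ are the multiples of $q^R$,
and they contribute at most $\|g\|q^{-R}$ in absolute value. Letting
$n\to\infty$ and then $R\to\infty$ gives the first assertion. For the
second, take $g=\varphi$ and use \eqref{level}. Then take $g=-\log p$ and
use \eqref{measure}; we may set $g=0$ where $p=0$, since such pairs almost
surely never occur.
\end{proof}

\section{The non-linear transfer equation}\label{sec:transfer}

We now solve \eqref{transfer} and \eqref{short} together, by taking
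logarithms. For $u\in\R^W$ let
$$
\B_su(a)=\frac1q\log\sum_{j\in S}e^{s\varphi(a,j)+u(\sigma a,j)}
\qquad(a\in W).
$$

\begin{lemma}\label{fixed}
The operator $\B_s$ has a unique fixed point $u_s$, which is continuous in
$s$. Equation \eqref{transfer} has a unique positive solution, and
$$
P(s)=(q-1)\kappa\,u_s(o).
$$
\end{lemma}

\begin{proof}
If every exponent changes by at most $\delta$, the logarithm of the sum
changes by at most $\delta$. Hence
$$
\|\B_su-\B_tv\|\le\frac1q\big(|s-t|\,\|\varphi\|+\|u-v\|\big).
$$
So $\B_s$ is a contraction, and its fixed point satisfies
$(q-1)\|u_s-u_t\|\le|s-t|\,\|\varphi\|$.

The values of $\B_su$ on $S^{\ell-1}$ involve only the values of $u$ on
$S^{\ell-1}$. Thus $\B_s$ is also a contraction of $\R^{S^{\ell-1}}$, where
its fixed points are the logarithms of the positive solutions of
\eqref{transfer}. So there is exactly one such solution, namely
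$\psi_s=e^{u_s}$ on $S^{\ell-1}$. Identify a word $b\in S^k$,
$0\le k\le\ell-2$, with the state $(*,\dots,*,b)$. At this state, the fixed
point equation reads $e^{qu_s(b)}=\sum_je^{u_s(b,j)}$. For $k\ge1$ this is
\eqref{short}, so $\psi_s=e^{u_s}$ on these words too. For $k=0$ it gives
$qu_s(o)=\log\sum_j\psi_s(j)$.
\end{proof}

The equation $\B_su_s=u_s$ says precisely that
\begin{equation}\label{kernel}
p_s(a,j)=\exp\big(s\varphi(a,j)+u_s(\sigma a,j)-qu_s(a)\big)
\end{equation}
is a kernel. We write $\P_s=\P_{p_s}$ and $\alpha_s=\alpha(p_s)$. Note that
$\alpha_s$ is a bounded continuous function of $s$.

\section{Gibbs property of $\P_s$}\label{sec:gibbs}

The next identity expresses the mass of a cylinder through the average of
$\varphi$.

\begin{lemma}\label{gibbs}
For all $s\in\R$, $x\in\Sigma_m$ and $n\ge1$,
$$
-\frac1n\log\P_s([x_1^n])
=\frac{P(s)}{\kappa}-sM_n\varphi(x)+q\big(M_nu_s(x)-M_{qn}u_s(x)\big).
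$$
\end{lemma}

\begin{proof}
By \eqref{measure}, \eqref{kernel} and \eqref{states},
$$
\frac1n\log\P_s([x_1^n])
=sM_n\varphi+\frac1n\sum_{k=1}^nu_s(a_{qk})-qM_nu_s .
$$
Of the indices $1,\dots,qn$, exactly $(q-1)n$ are not multiples of $q$, and
their state is $o$. So the middle term equals
$qM_{qn}u_s-(q-1)u_s(o)=qM_{qn}u_s-P(s)/\kappa$.
\end{proof}

\section{Proof of Theorem \ref{main}: the dimension of $E(\alpha)$}
\label{sec:proof}

We first bound the dimension from both sides, and then compare the bounds.
We use Billingsley's lemma in the following standard form (see \cite{Bil} or
\cite[Proposition 4.9]{Fal}).

\begin{lemma}\label{bill}
Let $\nu$ be a Borel probability on $\Sigma_m$, let $E\subset\Sigma_m$ be a
non-empty Borel set, and put
$\underline h(x)=\liminf_n-\frac1n\log\nu([x_1^n])$.

{\rm(a)} If $\underline h\le d$ everywhere on $E$, then
$\dim_HE\le d/\log m$.

{\rm(b)} If $\nu(E)=1$ and $\underline h\ge d$ $\nu$-a.e., then
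$\dim_HE\ge d/\log m$.
\end{lemma}

\subsection{Upper and lower bounds}
For $\alpha\in L_\varphi$, write
$\Delta(\alpha)=\kappa\log m\cdot\dim_HE(\alpha)$.

\begin{proposition}\label{bounds}
{\rm(i)} If $\alpha\in L_\varphi$, then
$0\le\Delta(\alpha)\le P(t)-t\alpha$ for all $t\in\R$.

{\rm(ii)} If $p\in\K$, then $\alpha(p)\in L_\varphi$ and
$\kappa h(p)\le\Delta(\alpha(p))$.

{\rm(iii)} For all $s\in\R$, we have $\kappa h(p_s)=P(s)-s\alpha_s$.
\end{proposition}

\begin{proof}
(i) For every $x$ we have $\liminf_n(M_nu_t-M_{qn}u_t)\le0$, since otherwise
the bounded sequence $(M_{q^r}u_t)_r$ would tend to $-\infty$. By Lemma
\ref{gibbs} and \eqref{level}, every $x\in E(\alpha)$ therefore satisfies
$$
\liminf_{n\to\infty}-\frac1n\log\P_t([x_1^n])\le\frac{P(t)-t\alpha}{\kappa}.
$$
Apply Lemma \ref{bill}(a).

(ii) Combine Lemma \ref{lln} with Lemma \ref{bill}(b).

(iii) Let $n\to\infty$ in Lemma \ref{gibbs} at a $\P_s$-typical point. By
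Lemma \ref{lln}, the left side tends to $h(p_s)$ and $M_n\varphi$ tends to
$\alpha_s/\kappa$. The last term tends to $0$, because $M_nu_s$ converges.
\end{proof}

\subsection{Convexity and the Ruelle type formula}

\begin{proposition}\label{ruelle}
The function $P$ is convex and of class $C^1$, and $P'(s)=\alpha_s$.
\end{proposition}

\begin{proof}
Parts (iii), (ii) and (i) of Proposition \ref{bounds} give in turn
$$
P(s)-s\alpha_s=\kappa h(p_s)\le\Delta(\alpha_s)\le P(t)-t\alpha_s ,
$$
which is \eqref{key}. Using this also with $s$ and $t$ exchanged, we get
\begin{equation}\label{sandwich}
(t-s)\alpha_s\le P(t)-P(s)\le(t-s)\alpha_t .
\end{equation}
Hence $\alpha_s$ is non-decreasing in $s$. Since it is continuous,
\eqref{sandwich} also shows that $P'(s)=\alpha_s$.
\end{proof}

In particular the limits $P'(\pm\infty)$ exist and are finite.

\subsection{End of the proof}\label{end}
Let $\alpha\in L_\varphi$. By Proposition \ref{bounds}(i), we have
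$\Delta(\alpha)\le P^*(\alpha)$, and $P(t)\ge t\alpha$ for all $t$. As
$P(t)/t\to P'(\pm\infty)$ when $t\to\pm\infty$, it follows that
$P'(-\infty)\le\alpha\le P'(+\infty)$.

Conversely, let $\alpha\in[P'(-\infty),P'(+\infty)]$. There is a sequence
$(s_n)$ with
\begin{equation}\label{sequence}
\alpha_{s_n}\to\alpha\qquad\text{and}\qquad s_n(\alpha-\alpha_{s_n})\ge0 .
\end{equation}
Indeed, take $s_n=\pm n$ if $\alpha=P'(\pm\infty)$. Otherwise $\alpha$ is a
value of the continuous function $P'$, and a constant sequence will do. By
Proposition \ref{bounds}(iii),
$$
\kappa h(p_{s_n})=P(s_n)-s_n\alpha_{s_n}\ge P(s_n)-s_n\alpha\ge P^*(\alpha).
$$
Let $p\in\K$ be the limit of a subsequence of $(p_{s_n})$. By continuity,
$\alpha(p)=\alpha$ and $\kappa h(p)\ge P^*(\alpha)$. Proposition
\ref{bounds}(ii) now gives $\alpha\in L_\varphi$ and
$\Delta(\alpha)\ge P^*(\alpha)$. Theorem \ref{main} is proved. \qed

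\section{Further properties of the pressure function}\label{sec:pressure}

This section contains the proof of Theorem \ref{further}.

\subsection{Analyticity}
The map $(s,u)\mapsto u-\B_su$ is real analytic. Its differential in $u$ at
$(s,u_s)$ is $I-Q/q$, where $Qv(a)=\sum_jp_s(a,j)v(\sigma a,j)$. This is
invertible because $\|Q\|=1$. By the implicit function theorem and the
uniqueness of $u_s$, the map $s\mapsto u_s$ is analytic, and so is $P$.

\subsection{The values $P'(\pm\infty)$}
Given $z$, define $x$ by $x_{iq^r}=z_r$ for $q\nmid i$. The $k$-th term of
$A_n\varphi(x)$ equals $\varphi(z_r,\dots,z_{r+\ell-1})$ for $k\in D_r$. The
density argument of Lemma \ref{lln} gives $x\in E(\Phi(z))$. So $L_\varphi$
contains $\min\Phi$ and $\max\Phi$, which exist as $\Phi$ is continuous.

Conversely, by \S\ref{end}, every point of $L_\varphi$ is $\alpha(p)$ for
some $p\in\K$. Since $\varphi(a_{q^r},x_{q^r})=0$ for $r<\ell-1$, and
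$\kappa c_{r+\ell-1}=c_r$, we have
$$
\alpha(p)=\kappa\sum_{r\ge0}c_r\,\E_p\,\varphi(a_{q^r},x_{q^r})
=\E_p\,\Phi(x_1,x_q,x_{q^2},\dots),
$$
where $\E_p$ is the expectation under $\P_p$. This number lies in
$[\min\Phi,\max\Phi]$. Hence $P'(-\infty)=\min\Phi$ and
$P'(+\infty)=\max\Phi$. The criterion in Theorem \ref{further} follows,
because the weights $c_r$ are positive and add up to $1$.

\subsection{Strict convexity}
If $P'$ is constant on a non-trivial interval, then it is constant on $\R$
by analyticity, and so $\Phi$ is constant. The identity
$c_0\,\varphi(z_0,\dots,z_{\ell-1})=\Phi(z)-\Phi(\sigma z)/q$ then shows
that $\varphi$ is constant. \qed

\section{An example and remarks}

\emph{An example.} Theorem \ref{further} gives $L_\varphi$ without solving
the transfer equation. For $m=q=\ell=2$ and $\varphi(i,j)=j-i$, we find
$$
\Phi(z)=-\frac{z_0}{2}+\sum_{r\ge1}\frac{z_r}{2^{r+1}},
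\qquad\text{so}\qquad L_\varphi=\Big[-\frac12,\frac12\Big].
$$
This agrees with \cite[Example 3]{FSW}, where the interval is read from the
explicit pressure $P(s)=\log(2+e^{s/2}+e^{-s/2})$.

\medskip
\emph{A variational principle.} Proposition \ref{bounds}(ii) and
\S\ref{end} also show that, for every $\alpha\in L_\varphi$,
$$
\dim_HE(\alpha)=\frac1{\log m}\max\{h(p):p\in\K,\ \alpha(p)=\alpha\}.
$$

\medskip
\emph{Vector valued potentials.} An extension to $\varphi:S^\ell\to\R^d$ is
outlined at the end of \cite{FSW}. The present proof gives it, boundary
points included. Take $s,t,\alpha\in\R^d$ and read their products as scalar
products. Everything up to \eqref{sandwich} is unchanged, and
\eqref{sandwich} shows that $P$ is convex and $C^1$ with
$\nabla P(s)=\alpha_s$. If $\alpha\in L_\varphi$, then
$0\le\Delta(\alpha)\le P^*(\alpha)$. Conversely, suppose that
$P^*(\alpha)>-\infty$, and let $s_n$ minimize the coercive function
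$P(s)-s\alpha+|s|^2/(2n)$. Then
$$
\alpha-\alpha_{s_n}=\frac{s_n}{n},\qquad
\frac{|s_n|^2}{2n}\le P(0)-P^*(\alpha).
$$
So \eqref{sequence} holds, and the rest of \S\ref{end} applies. Thus
$L_\varphi=\{\alpha:P^*(\alpha)>-\infty\}$, and the dimension formula of
Theorem \ref{main} is valid on the whole of this set.

\end{document}
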